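# Model-Free Control of Transient Chaos with Guarantees: Safety Functions at the Optimal Rate in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The safety function gives the smallest control bound that keeps a noisy chaotic orbit inside a region forever. Its model-free estimators have so far had no error bounds, and its classical computation is at least quadratic in the grid size. We give a training-free method with guarantees in every fixed dimension $d$. From $n$ escaping orbits of a map with unknown smoothness $\beta$ and unknown noise amplitude, it recovers the safety function with uniform error $O((\log n/n)^{\beta/(\beta+d)})$. No estimator attains a better rate. The resulting controller exceeds the optimal bound by at most the same order, for all time and every admissible disturbance. The computation is linear in the grid size up to logarithms, even for Euclidean noise and control bounds.

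## 1. Introduction

Since the work of Ott, Grebogi and Yorke [1], it has been known that small perturbations can steer a chaotic system. In many applications the chaos is transient, and the aim is to prevent the orbit from leaving a region $Q$. Partial control [2] does this in the presence of bounded noise, often with a control weaker than the noise. Its central object is the safety function $U$ of Capeáns, Sabuco and Sanjuán [3], which assigns to each state the least control bound that suffices forever.

Computing $U$ requires a model, and it is expensive. With $N$ grid points, $M$ disturbance values and $K$ sweeps, the recursion of [3] costs $O(KMN^2)$. General algorithms for games on graphs [4,5] remove the repeated sweeps, but they read all the moves, of which there are order $N^2$.

Two approaches dispense with the model. In [3], a one-dimensional map is reconstructed from a time series by quantile regression. Valle, Capeáns, Wagemakers and Sanjuán [6] train a transformer to predict $U$ directly from escaping orbits, and report a mean squared error (MSE) of $2.88\times10^{-4}$ on one-dimensional maps. They later treat the Lorenz system [7]. These results are empirical: they bound neither the error for a given map nor the control that is eventually applied. A 2026 perspective [8] lists uncertainty quantification, and higher dimensions with control guarantees, as open problems.

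In this work we address both problems. We give a near-linear algorithm for safety functions, an estimator with a uniform error bound and an infinite-horizon control guarantee, and lower bounds on both error and cost. In one dimension we also allow jumps at unknown positions, as in the maps of [6].

Several ingredients come from other fields. The rate above is familiar from regression with bounded errors [9–12], and we claim no novelty for it as a rate for estimating the map. Our fits are Chebyshev fits [13], with windows chosen in the spirit of Lepski's method [14]. Our comparison lemma is a form of approximate simulation [15]. The main algorithmic step is a sparse representation of Euclidean balls of varying radius. It adapts the pairing of scales in butterfly algorithms [16], and is related to approximate range searching [17].

Section 2 establishes the stability of the safety function. Section 3 describes the method, Section 4 states the results, and Section 5 discusses their limits. The appendices contain the longer proofs.

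## 2. Theoretical background

Let $Q=[0,1]^d$, and let $\|\cdot\|$ be the Euclidean or the maximum norm. Write $B(z,r)$ for the closed ball, $B_r=B(0,r)$, and $d_H$ for Hausdorff distance. The controlled dynamics is

$$q_{t+1}=f(q_t)+\xi_t+u_t,\qquad \|\xi_t\|\le\xi. \tag{1}$$

The controller chooses $u_t$ after observing $f(q_t)+\xi_t$. To fix constants, we assume $f(Q)\subset[-2,2]^d$ and $0<\xi\le1$.

To treat maps, grids and estimates together, we call a *system* a pair $(P,F)$. Here $P$ is a nonempty set of states, each $x\in P$ has a nonempty set $F(x)$ of disturbed images, and all these sets lie in one bounded region. The true system has $P=Q$ and $F(x)=B(f(x),\xi)$. For $W:P\to[0,\infty]$, put

$$V_W(y)=\inf_{q\in P}\max\{\|y-q\|,W(q)\},\qquad TW(x)=\sup_{y\in F(x)}V_W(y). \tag{2}$$

The recursion of [3] is $U_0=0$, $U_{j+1}=TU_j$. We call $W$ a *supersolution* if $TW\le W$.

**Lemma 1.** *For every system, $U_j$ converges uniformly. Its limit $U$, the safety function, satisfies $TU=U$ and lies below every supersolution.*

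*Proof.* Since $T$ is monotone, the $U_j$ increase. They are bounded by the diameter of the region. The functions $V_{U_j}$ increase and are 1-Lipschitz, so they converge uniformly on bounded sets. Hence $U_j$ converges uniformly. As $T$ is nonexpansive in the supremum norm, $TU=U$. If $TW\le W$, induction gives $U_j\le W$. ∎

We write $V=V_U$. This is the control bound needed once a disturbed image has been observed. It is 1-Lipschitz even when $f$ is discontinuous.

**Lemma 2.** *Let $(P,F)$ and $(P',F')$ be systems. Suppose each $x\in P$ has a partner $x'\in P'$ with $\|x-x'\|\le a$ and $F'(x')\subset F(x)+B_b$. Then*

$$U'(x')\le U(x)+a+b,\qquad V'\le V+a+b.$$

*Proof.* Take $u$ such that $S=\{U<u\}$ is nonempty, and let $S'$ be the set of partners of its points. Since $TU=U$, every image of a point of $S$ is within $u$ of $S$. Thus every image of a point of $S'$ is within $u'=u+a+b$ of $S'$. The function equal to $u'$ on $S'$ and to $\infty$ elsewhere is therefore a supersolution, and $U'\le u'$ on $S'$.

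If $V(y)<u$, then $y$ is within $u+a$ of $S'$, so $V'(y)\le u'$. Now let $u$ decrease to $U(x)$ or to $V(y)$. ∎

Errors in the model are therefore not amplified by the chaos. Since $V$ is 1-Lipschitz, we also have, for any $x\in P$ and $x'\in P'$,

$$|U(x)-U'(x')|\le\|V-V'\|_\infty+d_H(F(x),F'(x')). \tag{3}$$

## 3. Methodology

**Data.** We observe $n$ uncontrolled orbits started at independent uniform points of $Q$. Their disturbances are independent and uniform on $B_\xi$. Each orbit is followed until it escapes, with the exit point recorded, or until a fixed cutoff of at least one step. This gives $m\ge n$ pairs $(x_i,y_i)$ with $y_i=f(x_i)+w_i$.

**Local fits.** Fix a degree $k\ge0$, and let $\mathcal P_k$ be the polynomial maps $\mathbb R^d\to\mathbb R^d$ of degree at most $k$. For a dyadic cube $I\subset Q$ of volume $|I|$, define

$$\lambda_I=\frac{\kappa\log n}{n|I|},\qquad R_I=\min_{p\in\mathcal P_k}\max_{x_i\in I}\|y_i-p(x_i)\|,\qquad \sigma_I=(1+\lambda_I)R_I. \tag{4}$$

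The constant $\kappa$ depends only on $d$ and $k$, and is given in Appendix B. Let $p_I$ be a minimizer, with $p_I=0$ and $R_I=0$ if $I$ contains no data. Call $I$ *admissible* if $\lambda_I\le1$.

Among the admissible cubes containing $x$, let $I(x)$ minimize $\sigma_I$. Set

$$\hat f(x)=p_{I(x)}(x),\qquad \hat\xi=\min_x\sigma_{I(x)},$$

clipped to $[-2,2]^d$ and $[0,1]$, respectively.

**Safety function.** Choose a dyadic spacing $h\le1$. Let $Y=h\mathbb Z^d\cap[-8,8)^d$ and $N=|Y|$. The estimated system has states $Y\cap Q$ and images

$$\hat F(x)=B(z(x),\hat\xi)\cap Y,$$

where $z(x)$ is the grid point nearest to $\hat f(x)$. The algorithm of Theorem 1 below returns a supersolution $W$ of this system. Our estimate $\hat U(x)$ is the value of $W$ at the grid state nearest to $x$.

**Control.** On observing the first disturbed image $y_0=f(q_0)+\xi_0$, fix

$$\ell=V_W(y_0),\qquad S_\ell=\{q:W(q)\le\ell\}. \tag{5}$$

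At this and every later step, move to the nearest point of $S_\ell$. This is the nearest-point rule used in [3]. Keeping $\ell$ fixed prevents estimation errors from accumulating.

**Maps with jumps.** For discontinuous maps with $d=1$, we use a variant with $k=0$. The states are the midpoints $c_I$ of all admissible intervals, at all scales. The image of $c_I$ is

$$\hat F_I=[p_I-\sigma_I,\;p_I+\sigma_I].$$

We round these images outward to the grid whose spacing is half the shortest admissible length, and compute the safety function $W$ of this system. The estimate is $\hat U(x)=\min_{I\ni x}W(c_I)$, and the control rule is again (5).

## 4. Results

Running times count real arithmetic operations, and an optimization problem of bounded size has constant cost. Constants may depend on $d$, $k$ and $\beta$.

The first result concerns computation alone, so it also applies when the map is known.

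**Theorem 1 (computation).** *Let $(P,F)$ be a system with $P\subset Y$.*

*(a) Suppose the norm is the maximum norm and each $F(x)$ is a lattice cube intersected with $Y$. Then $U$ can be computed exactly in time $O(N\log^2N)$.*

*(b) Suppose the norm is Euclidean and $F(x)=B(z(x),r_0)\cap Y$, with $z(x)\in Y$ and $r_0\le1$. Then a supersolution $W$ satisfying*

$$U\le W\le U+Ch\log N$$

*can be computed in time $O(N\log^4N)$.*

*Both algorithms are deterministic.*

The cost depends neither on the number of disturbance values nor on the number of sweeps that the recursion would need. By Lemma 2, the safety function of a known Lipschitz map can be computed to uniform accuracy $\epsilon$ in time $O(\epsilon^{-d}\log^{d+4}(1/\epsilon))$.

For the statistical results, write $\beta=j+\gamma$ with $j\ge0$ an integer and $0<\gamma\le1$. Let $\mathcal H(\beta,L)$ consist of the maps $Q\to[-2,2]^d$ whose partial derivatives of orders $1,\dots,j$ are bounded by $L$, and whose derivatives of order $j$ are $\gamma$-Hölder with constant $L$. Define

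$$\varepsilon_n=L^{\frac d{\beta+d}}\left(\frac{\xi\log n}{n}\right)^{\frac\beta{\beta+d}},\qquad \delta=\varepsilon_n+Lh^{\min(\beta,1)}+h\log N.$$

**Theorem 2 (estimation and control).** *Let $f\in\mathcal H(\beta,L)$ with $\beta\le k+1$, and let $n\ge n_0(d,k,\beta,L,\xi)$. With probability at least $1-n^{-3}$, both of the following hold.*

*(a) $\sup_{x\in Q}|\hat U(x)-U(x)|\le C\delta$.*

*(b) For every $q_0\in Q$ and every disturbance sequence bounded by $\xi$, rule (5) keeps the orbit in $Q$ forever, and*

$$\sup_{t\ge0}\|u_t\|\le U(q_0)+C\delta.$$

*The method does not use $\beta$, $L$ or $\xi$. Its expected running time is $O(m\log n+N\log^4N)$.*

A fine enough grid gives $\delta=O(\varepsilon_n)$. If $d=1$ or $\beta\le1$, the choice $h\asymp n^{-1/d}$ suffices, and the total time is near-linear in the amount of data.

The loss in [6] penalizes underestimation because it endangers the control. Here, given bounds on the smoothness, $\hat U+C\delta$ lies above $U$ at every state with the stated probability. For Lipschitz maps in one dimension, the MSE $\int_Q(\hat U-U)^2$ is $O(L\xi\log n/n)$.

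**Theorem 3 (unknown jumps).** *Let $d=1$, $\beta\le1$ and $L\ge1$. Suppose $\nu$ breakpoints partition $Q$ into intervals of positive length, on each of which $|f(x)-f(x')|\le L|x-x'|^\beta$. Let $\Delta(x)$ be the distance from $x$ to the breakpoints. For large $n$, with probability at least $1-n^{-3}$, the variant of Section 3 satisfies*

$$|\hat U(x)-U(x)|\le C\varepsilon_n+C\min\left\{1,\frac{\log n}{n\Delta(x)}\right\}\quad\text{for all }x,$$

$$\int_Q(\hat U-U)^2\le C\left(\varepsilon_n^2+\frac{\nu\log n}{n}\right).$$

*On the same event, its controls obey $\sup_t|u_t|\le U(q_0)+C\varepsilon_n$ for every $q_0$ and every admissible disturbance sequence. The running time is $O(m+n\log n)$.*

Jumps thus leave the order of the MSE bound and of the excess control unchanged. After redefinition at finitely many points, every map generated in [6] satisfies this hypothesis with $\beta=1/2$. Those without a square-root term satisfy it with $\beta=1$.

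For the lower bounds, fix $f_0\in\mathcal H(\beta,L/2)$ with the following properties. Its first component is at most $3/2$, vanishes on the faces $x_1=0$ and $x_1=1$, and exceeds $1+\xi$ somewhere. Its other components take values in $[0,1]$. For large enough $L$, examples include the slope-3 tent map with $\beta\le1$ and $\xi<1/2$, and the logistic map $5x(1-x)$ with $\xi<1/4$. Their products with contractions of $[0,1]^{d-1}$ give examples in every dimension.

**Theorem 4 (optimality).** *There is $c>0$, depending also on $f_0$ and $\xi$, such that the following hold even when $\beta$, $L$ and $\xi$ are known. Suprema are over $f\in\mathcal H(\beta,L)$.*

*(a) Every sequence of estimators $\tilde U$ satisfies $\sup_f\Pr(\|\tilde U-U\|_\infty\ge c\varepsilon_n)\to1$.*

*(b) For large $n$, every estimator satisfies $\sup_f\mathbb E\int_Q(\tilde U-U)^2\ge c\,\varepsilon_n^2(\log n)^{-2\beta/(\beta+d)}$.*

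*(c) For $\beta=1$, any deterministic algorithm that computes $U$ to uniform accuracy $\epsilon$ from values of $f$ needs $\Omega(\epsilon^{-d})$ evaluations.*

The maps used in the proof converge uniformly to $f_0$, so these limits already apply near standard examples of transient chaos. They apply to neural networks of any size and with any amount of prior training. Table 1 summarizes the comparison.

| Method | Input | Dimension | Proved error | Time |
|---|---|---|---|---|
| Recursion [3] | model | any | exact on the grid | $O(KMN^2)$ |
| General game solver [4] | model | any | exact on the grid | $\Omega(N^2)$ |
| Transformer [6] | orbits, training | 1 | none | $O(m^2)$ per state |
| Theorem 1(a) | model | any | exact on the grid | $O(N\log^2N)$ |
| Theorem 1(b) | model | any | $O(h\log N)$ | $O(N\log^4N)$ |
| Theorem 2 | orbits | any | $O(\delta)$, uniform | $O(m\log n+N\log^4N)$ |

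**Table 1.** Guarantees and costs of methods for the safety function.

## 5. Conclusion

The safety function can be learned from escaping orbits at the optimal uniform rate, with no training and no knowledge of the smoothness or noise amplitude. The estimate yields a controller whose guarantee holds for all time. For Lipschitz maps the computational cost is optimal up to logarithms, and the remaining factor $\epsilon^{-d}$ cannot be avoided without further structure.

The results have limits. They are asymptotic, the constants are not optimized, and we report no experiments. In particular, we do not claim a smaller error than [6] on its benchmark with 2000 points. The upper and lower bounds for the MSE differ by a logarithmic factor. We also assume exact state measurements and additive bounded noise. Uniform noise is not essential for the upper bounds: if the noise has density at least $\omega$ times the uniform density on $B_\xi$, the same proofs work with $\kappa/\omega$ in place of $\kappa$. Measurement noise and state-dependent disturbances are natural next cases.

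## Appendix A. Fast computation of safety functions

We use grid units, so that $Y=\{0,\dots,2^\mu-1\}^d$ and $\mu\asymp\log N$. A *network* is a directed acyclic graph whose sinks are points of $Y$. We write $D(y)$ for the set of sinks reachable from a source labelled $y$. If every node takes the minimum of its successors, that source computes the minimum over $D(y)$, and likewise for maxima.

The constructions below take place in a box a constant factor larger than $Y$. At the end we delete sinks outside $Y$ and nodes that reach no remaining sink.

### A.1. Sparse networks for balls

For cubes we use the standard doubling table. Create a node for each lattice cube whose side is a power of two, in any position, and link it to its $2^d$ half-size cubes. There are $O(N\mu)$ nodes. Every lattice cube is a union of at most $2^d$ of these cubes, possibly overlapping. It is therefore represented exactly by a source with $O(1)$ edges.

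For Euclidean balls, write $|\cdot|$ for the Euclidean norm.

**Lemma 3.** *Let $\rho:Y\to[0,O(2^\mu)]$ satisfy $|\rho(y)-\rho(y')|\le\|y-y'\|_1$. In time $O(N\mu^3)$ one can build a network of size $O(N\mu^2)$ such that*

$$B(y,\rho(y))\cap Y\subset D(y)\subset B(y,\rho(y)+\eta)\quad\text{for all }y\in Y,$$

*where $\eta=O(\mu)$.*

*Proof.* If $\rho(y)\le\mu$, use the circumscribed cube. Divide the other sources into classes $r/2<\rho(y)\le r$, where $r>\mu$ is a power of two. We treat each class separately.

*Construction.* Let $a,b$ be powers of two with $ab=r$. Let $[y]_a$ denote $y$ with each coordinate rounded down to a multiple of $a$. A node is a triple $(A,c,t)$, where $A$ is an aligned dyadic lattice cube of side $b$, $c\in a\mathbb Z^d$, and $t\in r\mathbb Z$. Associate with it the function

$$g(x)=|x-c|^2-t,\qquad x\in A.$$

If $g>0$ throughout $A$, discard the node. If $g\le0$ throughout $A$, replace it by the node for $A$ in the ordinary tree of dyadic cubes, which reaches exactly $A$. Otherwise call it *mixed*. The test takes constant time, and a node with $b=1$ is never mixed.

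Link the source $y$ to the triples $(A,y,t)$, where $A$ ranges over the $O(1)$ dyadic cubes of side $r$ meeting its ball, and $t$ is $\rho(y)^2$ rounded up to a multiple of $r$.

Link a mixed node $(A,c,t)$ to one triple $(A',c',t')$ for each half-size cube $A'$ of $A$. Here $c'=[c]_{2a}$, and $t'$ is

$$t+\max_{x\in A'}\big(|x-c'|^2-|x-c|^2\big)$$

rounded up to a multiple of $r$. Merge identical triples at each level.

*Accuracy.* The expression inside the maximum is affine in $x$, with gradient of length at most $2\sqrt d\,a$. It varies over $A'$ by at most $dab=dr$. The function $g'$ of the child therefore satisfies $g-(d+1)r\le g'\le g$ on $A'$.

Put $g_y(x)=|x-y|^2-\rho(y)^2$. By induction, any triple reached from $y$ has $c=[y]_a$ and

$$g_y-E\le g\le g_y\ \text{ on }A,\qquad E=(d+1)r(1+\log_2r)=O(r\mu). \tag{6}$$

Thus a point of the ball is never discarded. Conversely, every point reached satisfies $|x-y|^2\le\rho(y)^2+E$. Since $\rho(y)>r/2$, this gives $|x-y|\le\rho(y)+E/r$.

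*Size.* Fix $a$ and $b$. There are $O(N/a^d)$ choices of $c$. For each choice that occurs, fix a source $y_0$ in the class with $[y_0]_a=c$.

Let $(A,c,t)$ be a mixed node reached from $y$, and let $z$ be the lowest corner of $A$. Since $g$ changes sign on $A$, (6) gives

$$\big||z-y|-\rho(y)\big|=O(b+\mu). \tag{7}$$

Both $|y-y_0|$ and $|\rho(y)-\rho(y_0)|$ are $O(a)$. Hence $A$ lies in a shell of thickness $O(a+b+\mu)$ around the sphere of centre $y_0$ and radius $\rho(y_0)$. As $a+b+\mu\le3r$, the number of possible cubes $A$ is

$$O\big(r^{d-1}b^{-d}(\max(a,b)+\mu)\big).$$

Now fix $A$ as well. By (7), $g_y(z)=O(r(b+\mu))$. Also $g_y(z)-g_{y_0}(z)=O(ra)$. By (6), the value $g(z)=|z-c|^2-t$ therefore lies in a fixed interval of length $O(r(\min(a,b)+\mu))$. This leaves $O(\min(a,b)+\mu)$ choices of $t$.

Multiplying the three counts and using $ab=r$, we obtain

$$O\big(N(1+\mu/a)(1+\mu/b)\big)$$

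mixed nodes. The pair $(a,b)$ determines the class. Summing over all powers of two $a,b=O(2^\mu)$ gives $O(N\mu^2)$ nodes, each with $O(1)$ outgoing edges. Merging by sorting costs one more factor of $\mu$. ∎

### A.2. Solving min–max equations

We use the standard backward propagation for games on graphs (see [4]). Consider a finite graph, possibly with cycles, in which each node is a constant in $[0,\infty]$, the minimum of its successors, or their maximum. Iteration from zero reaches the least nonnegative solution in finitely many steps.

Thresholding commutes with minima and maxima. For $t>0$, the nodes of value at least $t$ therefore form the smallest set that contains:

- every constant that is at least $t$;
- every maximum node with a successor in the set;
- every minimum node with all its successors in the set.

Insert the constants in decreasing order and propagate these rules, keeping a counter at each minimum node. A node receives the current constant when it enters the set, and nodes that never enter receive zero. Each edge is examined once, so the time is linear after sorting the constants.

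### A.3. Proof of Theorem 1

First build a network for the images. In case (a), use the doubling table, and put $\eta=0$ and $F^+=F$. In case (b), use Lemma 3 with $\rho\equiv r_0$, and put $F^+(x)=D(z(x))$.

Let $U^+,V^+$ belong to $(P,F^+)$. In case (b), a point of $F^+(x)$ can be moved radially into $B(z(x),r_0)$ and then rounded toward $z(x)$. Hence $F\subset F^+\subset F+B_{\eta+\sqrt d}$, and Lemma 2 gives

$$U\le U^+\le U+\eta+\sqrt d. \tag{8}$$

We now refine an approximation of $V^+$, so that only five control radii are needed at each point. Suppose $\tilde V$ is 1-Lipschitz for $\|\cdot\|_1$ and

$$V^+\le\tilde V\le V^++\zeta\quad\text{on }Y.$$

Initially, take $\tilde V\equiv\zeta=\operatorname{diam}Y$. For $j=0,\dots,4$, put $\rho_j=\max\{0,\tilde V-j\zeta/4\}$. Build a network, with reachable sets $D_j(y)$, for the balls of these radii. Then use A.2 to find the least solution of

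$$
\begin{aligned}
V'(y)&=\min_{0\le j\le4}\max\Big\{\rho_j(y)+\eta,\ \min_{q\in D_j(y)}U'(q)\Big\},\\
U'(x)&=\max_{y\in F^+(x)}V'(y)\qquad(x\in P),
\end{aligned}\tag{9}
$$

where $U'=\infty$ outside $P$ and the extrema are expanded through the networks.

Every $q\in D_j(y)$ satisfies $\|y-q\|\le\rho_j(y)+\eta$, so $V'\ge V_{U'}$. Thus $U'$ is a supersolution for $F^+$, and hence for $F$. In particular, $U'\ge U^+$ and $V'\ge V^+$.

For the reverse bound, put $\zeta'=\zeta/4+\eta$. Given $y$, choose $j$ with

$$V^+(y)\le\rho_j(y)\le V^+(y)+\zeta/4.$$

A state $q$ attaining $V^+(y)$ in (2) lies in $D_j(y)$ and has $U^+(q)\le V^+(y)$. Substituting $(U^++\zeta',V^++\zeta')$ into (9) therefore makes each right side at most the left side. By monotonicity, the least solution satisfies

$$U'\le U^++\zeta',\qquad V'\le V^++\zeta'.$$

For the next round, replace $\zeta$ by $\zeta'$ and set

$$\tilde V(y)=\min_{y'\in Y}\big(V'(y')+\|y-y'\|_1\big).$$

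This takes two linear sweeps per coordinate. It restores the Lipschitz condition, and $V^+\le\tilde V\le V'$ because $V^+$ is 1-Lipschitz.

After $O(\mu)$ rounds, $\zeta<4\eta/3+1$. In case (a), $U$ is integer-valued, so $U=\lfloor U'\rfloor$, and each round costs $O(N\mu)$. In case (b), take $W=U'$ and apply (8). Each round then costs $O(N\mu^3)$. ∎

## Appendix B. Error of the estimator

### B.1. A lower bound on residuals

Write $\|g\|_I=\sup_{x\in I}\|g(x)\|$. By scaling and equivalence of norms on $\mathcal P_k$, there is an integer $\Lambda=\Lambda(d,k)$ with the following property. When a cube $I$ is divided into $\Lambda^d$ equal subcubes, every $g\in\mathcal P_k$ varies by at most $\|g\|_I/4$ on each closed subcube. For $k=0$, take $\Lambda=2$.

Choose finitely many cones such that, for every vector $v$, one cone $\Gamma$ satisfies

$$\|w-v\|\ge\|w\|+\tfrac12\|v\|\quad\text{for all }w\in\Gamma. \tag{10}$$

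For the maximum norm, use the $2d$ cones $\{\pm w_j=\|w\|\}$. For the Euclidean norm, use cones of half-angle $\pi/6$ around a $\pi/6$-net of directions. One of these lies within angle $\pi/3$ of $-v$, and projection onto $w$ gives (10).

Let there be $n_c$ cones, each of noise probability at least $p_0>0$, and set $\kappa=16\Lambda^dn_c/p_0$.

Let $\mathcal E$ be the following event. For every admissible $I$, every one of its open subcubes $J$, and every cone $\Gamma$, some observation has

$$x_i\in J,\qquad w_i\in\Gamma,\qquad \|w_i\|\ge(1-\lambda_I/4)\xi. \tag{11}$$

The norm and direction of a uniform disturbance are independent. The first step of an orbit therefore satisfies (11) with probability at least

$$|I|\Lambda^{-d}p_0\lambda_I/4\ge4\log n/n.$$

There are at most $2n/(\kappa\log n)$ admissible cubes, hence at most $n$ triples $(I,J,\Gamma)$. Independence of the orbits gives $\Pr(\mathcal E)\ge1-n^{-3}$. The rest of the error analysis is deterministic on $\mathcal E$, so dependence within an orbit plays no role.

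**Lemma 4.** *On $\mathcal E$, for every admissible $I$ and all $p,p^*\in\mathcal P_k$,*

$$\max_{x_i\in I}\|y_i-p(x_i)\|\ge(1-\lambda_I/4)\xi+\tfrac14\|p-p^*\|_I-\|f-p^*\|_I.$$

*Proof.* Let $g=p-p^*$ attain its largest norm on $\bar I$ at $x_0$, and put $v=g(x_0)$. Choose $J$ with $x_0\in\bar J$, a cone satisfying (10), and an observation satisfying (11). Then

$$y_i-p(x_i)=(w_i-v)-(g(x_i)-v)+(f-p^*)(x_i).$$

The first term has norm at least $\|w_i\|+\|v\|/2$, and the second has norm at most $\|v\|/4$. ∎

### B.2. Proof of Theorem 2

Let $\tau$ be a dyadic length within a factor two of $(\xi\log n/(Ln))^{1/(\beta+d)}$. For large $n$, cubes of side $\tau$ are admissible. Denote their value of $\lambda_I$ by $\lambda_*$.

Fix $x$, and let $I_*$ be the dyadic cube of side $\tau$ containing it. Taylor's theorem gives $p^*\in\mathcal P_k$ with $\|f-p^*\|_{I_*}\le b:=CL\tau^\beta$. Put $e=b+\xi\lambda_*$, so that $e=O(\varepsilon_n)$. The selected cube $I=I(x)$ satisfies

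$$\sigma_I\le\sigma_{I_*}\le(1+\lambda_*)(\xi+b)\le\xi+2e. \tag{12}$$

The cubes $I$ and $I_*$ are nested. If $I\supset I_*$, Lemma 4 on $I_*$ gives

$$\sigma_I\ge R_I\ge\xi-e+\tfrac14\|p_I-p^*\|_{I_*}.$$

If $I\subset I_*$, use Lemma 4 on $I$. Since $(1+\lambda)(1-\lambda/4)\ge1$ for $0\le\lambda\le1$,

$$\sigma_I\ge\xi-2b+\tfrac14\|p_I-p^*\|_I.$$

In both cases, (12) yields $|\sigma_I-\xi|\le2e$ and $\|p_I(x)-p^*(x)\|\le16e$. Clipping does not increase errors, so

$$\|\hat f-f\|_Q\le17e,\qquad|\hat\xi-\xi|\le2e.$$

It follows that $d_H(\hat F(x'),F(x))\le C\delta$ whenever $x'$ is the grid state nearest to $x$. Let $\hat V$ belong to the estimated system. Lemma 2, used in both directions, gives $\|\hat V-V\|_\infty\le C\delta$. Equation (3) and Theorem 1 now prove (a).

For (b), the level in (5) satisfies

$$\ell\le\hat V(y_0)+C\delta\le U(q_0)+C'\delta.$$

The set $S_\ell$ is nonempty, and the first control has norm at most $\ell$. Suppose $q_t\in S_\ell$. Since $W$ is a supersolution on a finite set, every point of $\hat F(q_t)$ is within $\ell$ of $S_\ell$. Every true image of $q_t$ is within $C\delta$ of $\hat F(q_t)$. Thus a control of norm at most $\ell+C\delta$ returns the orbit to the same set $S_\ell$, and induction proves (b).

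Each fit in (4) is a convex program with a bounded number of variables. It can be solved in expected time linear in its number of observations [18]. There are $O(\log n)$ scales, so the fits cost $O(m\log n)$. Selecting $I(x)$ takes one pass down the dyadic tree, and Theorem 1 bounds the remaining cost. ∎

### B.3. Proof of Theorem 3

Keep $\tau$ and $\lambda_*$, and put $b=L\tau^\beta$ and $e=b+\xi\lambda_*$. Then $h\le\tau\le b$. Take $n$ large enough that every piece has length at least $3\tau$. Rounding moves each image by at most $h$ in Hausdorff distance. This adds $O(e)$ to the bounds below, so we work with the unrounded images.

Let $I'\subset I$ be admissible, with $|I'|\le\tau$ and $x\in\bar{I'}$. Suppose one open half of $I'$ lies in the piece containing $x$. By (11), the observed images from $I$ extend to within $b+\xi\lambda_{I'}/4$ of each end of $F(x)$, or beyond it.

If $I'=I$, this also gives $R_I\ge3\xi/4-b$. The enlargement from $R_I$ to $\sigma_I$ then adds at least $\xi\lambda_I/4-b$ at each end. Hence

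$$F(x)\subset\hat F_I+B_{b+\xi\lambda_{I'}},\qquad\text{and}\qquad F(x)\subset\hat F_I+B_{2b}\ \text{ if }I'=I. \tag{13}$$

*The estimated images nearly contain the true ones.* Take $x=c_I$. If $|I|\le\tau$, use $I'=I$. Otherwise, use a dyadic interval of length $\tau$ adjacent to $c_I$ whose interior lies in the same piece. Both choices are possible because the piece has length at least $3\tau$. By (13),

$$F(c_I)\subset\hat F_I+B_{2e}. \tag{14}$$

*Every true state has a good partner.* Given $x$, its piece contains a dyadic interval $I$ of length $\tau$, all of whose points are within $3\tau$ of $x$. The observed images from $I$ lie in $B(f(x),\xi+3b)$. Therefore $\hat F_I\subset F(x)+B_{6e}$.

Lemma 2 now gives $\|\hat V-V\|_\infty\le9e$. Together with (14), this proves the control bound as in B.2.

For the pointwise bound, let $I_x$ be the largest dyadic interval containing $x$ of length at most $\min\{\tau,\Delta(x)/2\}$. If $\Delta(x)=0$ or $I_x$ is not admissible, then $\Delta(x)\le4\kappa\log n/n$. The claim then follows because $U$ and $\hat U$ are bounded by a constant.

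Otherwise, put $e_x=2b+\xi\lambda_{I_x}$. Since $I_x$ lies in one piece, $\hat F_{I_x}\subset F(x)+B_{e_x}$. For any admissible $I\ni x$, applying (13) to the smaller of $I$ and $I_x$ gives $F(x)\subset\hat F_I+B_{e_x}$. Since $\hat U(x)=\min_{I\ni x}\sup_{\hat F_I}\hat V$ and $V$ is 1-Lipschitz,

$$|\hat U(x)-U(x)|\le9e+e_x\le C\varepsilon_n+\frac{C\log n}{n\Delta(x)}.$$

Squaring and integrating gives the MSE bound.

Finally, the ranges of the observed images are computed at the finest scale and merged upward in time $O(m)$. Since $N=O(n/\log n)$, Theorem 1(a) costs $O(n\log n)$. ∎

## Appendix C. Lower bounds

We prove Theorem 4 with the classical hypercube construction [19], placed in the escape region.

Choose a closed cube $G\subset Q$ on which the first component of $f_0$ exceeds $1+\xi$. Divide it into $H$ cubes $G_j$ of side $s$. Fix a smooth function $0\le\phi\le1$, supported inside the unit cube and equal to one at its centre. Let $\phi_j$ be its rescaled copy on $G_j$. For $\theta\in\{0,1\}^H$, set

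$$f_\theta=f_0+\alpha\sum_j\theta_j\phi_j\,\mathbf e_1,\qquad\alpha=c_1Ls^\beta,$$

where $\mathbf e_1$ is the first coordinate vector. For small $c_1$ and $s$, all these maps lie in $\mathcal H(\beta,L)$.

**The safety function on $G$.** We claim that

$$U_\theta(x)=f_{\theta,1}(x)+\xi-1,\qquad x\in G. \tag{15}$$

The image $f_\theta(x)+\xi\mathbf e_1$ is at this distance from $Q$, which gives the lower bound. For the upper bound, let $\Sigma$ be the union of the faces $x_1=0$ and $x_1=1$. Since $f_\theta(\Sigma)\subset\Sigma$, we have $U_\theta\le\xi$ on $\Sigma$. Every disturbed image of $x$ is within $f_{\theta,1}(x)-1+\xi$ of $\Sigma$, and this number exceeds $\xi$. This proves (15).

**The information in the orbits.** An orbit that enters $G$ escapes at the next step. It therefore has at most one transition from $G$, and the law of its history before that transition does not depend on $\theta$. In particular, at least $H/2$ of the cubes each supply such a transition with probability at most $2/H$. Call these cubes *light*.

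Say that a transition from $x\in G_j$ *reveals* $j$ if its image lies in only one of the two balls corresponding to $\theta_j=0$ and $\theta_j=1$. Their intersection contains a ball of radius $\xi-\alpha/2$. The conditional probability of revealing is thus at most $d\alpha/(2\xi)$, and it is the same for both values of $\theta_j$. One orbit therefore reveals a given light cube with probability

$$\pi_j\le\bar\pi:=\frac{d\alpha}{\xi H}.$$

Give $\theta$ the uniform prior. The likelihood factors over $j$, and uniform densities agree where the two balls overlap. Given the data, the unrevealed bits are therefore independent and fair.

Let $Z$ count the unrevealed light cubes. If $\bar\pi\le1/2$, then

$$\mathbb EZ\ge\tfrac12H\exp(-2n\bar\pi),\qquad\operatorname{Var}Z\le\mathbb EZ. \tag{16}$$

The variance bound holds because $(1-\pi_i-\pi_j)^n\le(1-\pi_i)^n(1-\pi_j)^n$.

**Part (a).** Take $s$ comparable to a small constant times $(\xi\log n/(Ln))^{1/(\beta+d)}$. Then $\alpha\asymp\varepsilon_n$, and $n\bar\pi\le\frac14\log H$ for large $n$. By (16), $\mathbb EZ\ge\sqrt H/2$ and $Z\to\infty$ in probability.

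By (15), an estimate with uniform error below $\alpha/2$ determines every bit. Given the data, this has probability at most $2^{-Z}$, whose expectation tends to zero.

**Part (b).** Take $s\asymp(\xi/(Ln))^{1/(\beta+d)}$ with $n\bar\pi\le1$. By (15), each unrevealed cube contributes at least $\frac14\alpha^2s^d\int\phi^2$ to the posterior expected squared error. Since $Hs^d=|G|$, (16) gives an expected MSE of at least $c\alpha^2$, as required.

**Part (c).** Take $s\asymp\epsilon/L$ with $\alpha>2\epsilon$. An algorithm making fewer than $H$ evaluations on $f_0$ misses the interior of some $G_j$. It returns the same answer when the bump on $G_j$ is added, although (15) changes by $\alpha$ at the centre of that cube. Hence it needs at least $H\asymp(L/\epsilon)^d$ evaluations. ∎
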